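# A short proof of the Green–Wagner theorem on weighted Bergman projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Wagner found a condition on the Riemann map of a planar domain that gives weighted $L^p$ bounds for the Bergman projection, and showed that it is necessary on uniform domains. We give a short proof of their theorem, including the limited-range version. Sufficiency comes from a geometric series and Hölder's inequality. Necessity comes from testing the constant weight. We also remove the uniformity hypothesis from the full-range converse.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a bounded simply connected domain with Bergman projection $\Pi_\Omega$. Fix a conformal map $\psi$ of $\mathbb D$ onto $\Omega$, and put
$$v=|\psi'|^2 .$$
Area and arc length are normalized by $|\mathbb D|=\ell(\mathbb T)=1$. A weight is a locally integrable, a.e. positive function. We write $w(E)=\int_Ew$ and $\langle w\rangle_E=w(E)/|E|$.

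The Carleson box over an arc $I\subset\mathbb T$ and its top half are
$$Q_I=\{\rho\xi:\xi\in I,\ 0<1-\rho\le\ell(I)\},\qquad T_I=\{z\in Q_I: 1-|z|>\ell(I)/2\}.$$
For $1<p<\infty$, a weight $W$ on $\mathbb D$ is in the Békollé–Bonami class $B_p$ if
$$\sup_Q\,\langle W\rangle_Q^{1/p}\,\langle W^{1-p'}\rangle_Q^{1/p'}<\infty ,$$
where $Q$ runs over all boxes.

Fix $1\le p_0<2$ and let $q_0=p_0/(2-p_0)$. For $p_0<p<p_0'$ and a weight $\sigma$ on $\Omega$, consider the condition
$$\sup_E\,\langle\sigma^s\rangle_E^{1/s}\,\langle\sigma^{-t}\rangle_E^{1/t}<\infty,\qquad \frac1s=1-\frac p{p_0'},\quad \frac1t=\frac p{p_0}-1. \tag{1}$$
Write $\sigma\in\mathcal W_p^{\rm box}$ if (1) holds over the sets $E=\psi(Q_I)$. Write $\sigma\in\mathcal W_p^{\rm disc}$ if it holds over the sets $E=D\cap\Omega$, where $D$ is a disc centred on $\partial\Omega$.

These are exactly the classes of Green and Wagner [GW]. For $p_0=1$ they are $\mathrm B_p(\Omega)$ and $\mathrm D_p(\Omega)$. For $p_0>1$ they are $\mathrm B_{p/p_0}(\Omega)\cap\mathrm{RH}_s(\Omega)$ and $\mathrm D_{p/p_0}(\Omega)\cap\mathrm{RHD}_s(\Omega)$. Indeed, each intersection, like (1), says that the three means
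$$\langle\sigma^{-t}\rangle_E^{-1/t}\le\langle\sigma\rangle_E\le\langle\sigma^s\rangle_E^{1/s}$$
are uniformly comparable.

As in [GW], $\Omega$ is *uniform* if it is bounded by a quasicircle.

**Theorem 1.** *Consider the following statements.*

- **(A)** $v\in B_q$ *for every* $q>q_0$.
- **(B)** $\Pi_\Omega$ *is bounded on* $L^p(\Omega,\sigma)$ *for all* $p\in(p_0,p_0')$ *and* $\sigma\in\mathcal W_p^{\rm box}$.
- **(C)** $\Pi_\Omega$ *is bounded on* $L^p(\Omega,\sigma)$ *for all* $p\in(p_0,p_0')$ *and* $\sigma\in\mathcal W_p^{\rm disc}$.
- **(U)** $\Pi_\Omega$ *is bounded on unweighted* $L^p(\Omega)$ *for all* $p\in(p_0,p_0')$.

*Then* (A) *implies* (B). *If $\Omega$ is uniform, all four statements are equivalent.*

### Previous work

Békollé and Bonami [BB, B] characterized the weights for the disc. Apart from (U), Theorem 1 is the main result of Green and Wagner [GW, Theorems 5 and 7]. The case $p_0=1$ contains their Theorems 2 and 3. To my knowledge, theirs is the only previous proof. The later papers [CNSW, GSSW] concern weak-type estimates.

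Under the stronger assumption $v\in B_{q_0}$, statement (B) follows from Hölder's inequality. The difficulty is that (A) just misses this endpoint. For Muckenhoupt weights, Johnson and Neugebauer [JN] close the analogous gap with a reverse Hölder inequality. That inequality fails for general $B_p$ weights (see [APR2, MP]), so Green and Wagner regularize the weight and prove one for the regularization.

### What is new

The proof below does not improve the integrability of the weight. It uses two simpler facts:

- the weight can absorb *some* power of the depth $\ell(I)/(1-|z|)$;
- under (A), the endpoint estimate for $v$ holds after dividing by *any* positive power of the depth.

The two powers cancel. The resulting proof compares with [GW] as follows.

| Step | In [GW] | Here |
|---|---|---|
| (A)⇒(B) | Dyadic regularization, weighted maximal functions, a $B_\infty$ condition, and a stopping-time proof of a reverse Hölder inequality. Then extrapolation from $p=2$, or a sketched variant of the same argument for other $p$. | A geometric series and Hölder's inequality, for all $p$ and $p_0$ at once. |
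| (B)⇒(A) | A lemma on neighbouring boxes, a Vitali lemma, a weak-type maximal theorem, Coifman–Rochberg weights, and a testing argument after Jones. | Take $\sigma=1$. |
| Geometry of uniform domains | Quasisymmetry and Gehring's $A_\infty$ theorem. | Quasisymmetry alone. |

The proof of Theorem 1 is in Sections 2–4. Section 5 contains complements that it does not depend on. Two statements also appear to be new: the equivalence with (U), and the equivalence (A)⇔(B) for $p_0=1$ on *every* bounded simply connected domain (Proposition 7).

## 2. Setup

Implicit constants may depend on $\psi$, the weights and the exponents, but never on a box, a disc or a point. We write $T$ for the top half of a box $Q=Q_I$. A direct computation gives $\ell(I)^2\le|Q|\le2\ell(I)^2$ and $|Q|\le4|T|$.

We use two classical results.

**Koebe distortion** [P, Corollary 1.5]. There is an absolute constant $C$ such that $v(z)\le Cv(\zeta)$ whenever $z,\zeta$ lie in the same top half. (Top halves have uniformly bounded hyperbolic diameter.)

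**The Békollé–Bonami theorem** [BB, B]. For $1<p<\infty$, $\Pi_{\mathbb D}$ is bounded on $L^p(\mathbb D,W)$ if and only if $W\in B_p$.

For a box $Q$, set
$$\|f\|_{r,Q}=\Big(\frac1{v(Q)}\int_Q|f|^rv\Big)^{1/r},\qquad h=h_Q=\Big(\frac{\langle v\rangle_Q}{v}\Big)^{1/2},$$
with the essential supremum over $Q$ when $r=\infty$. For finite $r$, the definitions give
$$\|fh\|_{r,Q}=\langle v\rangle_Q^{1/2-1/r}\,\big\langle|f|^rv^{1-r/2}\big\rangle_Q^{1/r}. \tag{2}$$

The map $f\mapsto(f\circ\psi)\psi'$ is unitary from $L^2(\Omega)$ onto $L^2(\mathbb D)$ and preserves holomorphy, so it intertwines $\Pi_\Omega$ and $\Pi_{\mathbb D}$. It also maps $L^p(\Omega,\sigma)$ isometrically onto $L^p(\mathbb D,W)$, where
$$W=\omega^pv^{1-p/2},\qquad \omega=(\sigma\circ\psi)^{1/p}.$$
Since $W^{1-p'}=\omega^{-p'}v^{1-p'/2}$, the Békollé–Bonami theorem and (2) give
$$\Pi_\Omega\text{ is bounded on }L^p(\Omega,\sigma)\iff\sup_Q\,\|\omega h\|_{p,Q}\,\|\omega^{-1}h\|_{p',Q}<\infty. \tag{3}$$

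Put $m=p_0'=2q_0'\in(2,\infty]$. If $r=2q'$, then
$$\|h\|_{r,Q}^r=\langle h^{r-2}\rangle_Q=\langle v\rangle_Q^{q'-1}\langle v^{1-q'}\rangle_Q ,$$
which is bounded in $Q$ exactly when $v\in B_q$. Hence
$$\text{(A)}\iff\sup_Q\|h\|_{r,Q}<\infty\ \text{ for every } r\in(2,m). \tag{4}$$

## 3. Sufficiency

Call an integrable weight $w$ on $\mathbb D$ *top-heavy*, with constant $N\ge1$, if $w(Q)\le Nw(T)$ for every box $Q$. This is a standard reverse doubling condition (compare [FW] and [GW, §2.1]), and the next two lemmas use the usual arguments for such conditions.

**Lemma 2.** *Let $w$ be top-heavy and $0<a,b<\infty$. Suppose that $\omega>0$ satisfies*
$$\Big(\int_Q\omega^aw\Big)^{1/a}\Big(\int_Q\omega^{-b}w\Big)^{1/b}\lesssim w(Q)^{1/a+1/b}$$
*for all boxes $Q$. Then $\omega^aw$ and $\omega^{-b}w$ are top-heavy. In particular, every $B_q$ weight is top-heavy.*

*Proof.* Call the two factors on the left $X(Q)$ and $Y(Q)$. They are positive, hence finite. Top-heaviness and Hölder's inequality on $T$ give
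$$X(Q)Y(Q)\lesssim w(T)^{1/a+1/b}\le X(T)Y(T).$$
Both $X(Q)/X(T)$ and $Y(Q)/Y(T)$ are at least $1$, so both are bounded. For the last assertion take $w=1$, $a=1$ and $b=q'-1$. ∎

Define the *depth* $d=d_Q$ on $Q=Q_I$ by
$$d(z)=2^k\quad\text{if}\quad 2^{-k-1}\ell(I)<1-|z|\le2^{-k}\ell(I),\qquad k=0,1,2,\dots$$
Cut $I$ into $2^k$ equal arcs $J$. Then $\{d\ge2^k\}$ is the disjoint union of the boxes $Q_J$, and $\{d=2^k\}$ is the union of their top halves $T_J$.

**Lemma 3.** *If $w$ is top-heavy with constant $N$ and $0<\varepsilon\le\frac1{2N}$, then for every box $Q$,*
$$\int_Qd^{\varepsilon}w\le2w(Q).$$

*Proof.* Let $R_k=\{z\in Q:d(z)\ge2^k\}$. Passing from $R_k$ to $R_{k+1}$ removes the top half of each of its $2^k$ boxes, hence at least the fraction $1/N$ of its mass. So
$$w(R_k)\le(1-1/N)^kw(Q).$$
Put $\theta=2^\varepsilon\le1+\frac1{2N}$, so that $\theta(1-\frac1N)\le1-\frac1{2N}$. Then
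$$\int_Qd^\varepsilon w=w(Q)+(\theta-1)\sum_{k\ge1}\theta^{k-1}w(R_k)\le w(Q)\Big(1+\frac1{2N}\sum_{j\ge0}\Big(1-\frac1{2N}\Big)^j\Big)=2w(Q).\qquad∎$$

**Proof that (A) implies (B).** Let $p_0<p<m$, $\sigma\in\mathcal W_p^{\rm box}$ and $\omega=(\sigma\circ\psi)^{1/p}$. Put $a=ps$ and $b=pt$. Then
$$\frac1p=\frac1a+\frac1m,\qquad\frac1{p'}=\frac1b+\frac1m,$$
and a change of variables turns (1) into
$$\|\omega\|_{a,Q}\,\|\omega^{-1}\|_{b,Q}\lesssim1. \tag{5}$$

*Step 1: the weight absorbs some power of the depth.* By (A) and Lemma 2, $v$ is top-heavy. By (5) and Lemma 2 again, so are $\omega^av$ and $\omega^{-b}v$. Lemma 3 gives an $\varepsilon>0$, independent of $Q$, with
$$\|\omega d^\varepsilon\|_{a,Q}\lesssim\|\omega\|_{a,Q},\qquad\|\omega^{-1}d^\varepsilon\|_{b,Q}\lesssim\|\omega^{-1}\|_{b,Q}. \tag{6}$$

*Step 2: any power of the depth brings $h$ to the endpoint.* Let $2<r<m$. Each $z\in Q$ lies in a top half $T_J\subset Q$ with $|Q|\lesssim d(z)^2|T_J|$. By Koebe distortion and (4),
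$$h(z)^{r-2}\lesssim\langle h^{r-2}\rangle_{T_J}\lesssim d(z)^2\langle h^{r-2}\rangle_Q\lesssim d(z)^2 .$$
Read $r/m$ as $0$ if $m=\infty$. Whether or not $m$ is finite, $\frac2{r-2}\big(1-\frac rm\big)\to0$ as $r\uparrow m$. Fix $r$ for which this number is at most $\varepsilon$. Then $h^{1-r/m}\lesssim d^\varepsilon$ on $Q$, so by (4),
$$\|hd^{-\varepsilon}\|_{m,Q}\lesssim\|h^{r/m}\|_{m,Q}=\|h\|_{r,Q}^{r/m}\lesssim1. \tag{7}$$

*Step 3: the powers cancel.* Hölder's inequality, followed by (6), (7) and (5), gives
$$\|\omega h\|_{p,Q}\,\|\omega^{-1}h\|_{p',Q}\le\|\omega d^\varepsilon\|_{a,Q}\,\|\omega^{-1}d^\varepsilon\|_{b,Q}\,\|hd^{-\varepsilon}\|_{m,Q}^2\lesssim1 .$$
By (3), $\Pi_\Omega$ is bounded on $L^p(\Omega,\sigma)$. ∎

The estimate on $Q_I$ used (5) only over arcs obtained from $I$ by repeated bisection. So the same proof gives the version for a single dyadic grid, [GW, Theorem 6].

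## 4. Necessity

**Lemma 4.** *If $v$ is top-heavy, $1<r<\infty$, and $\Pi_\Omega$ is bounded on $L^r(\Omega)$, then $\sup_Q\|h\|_{r,Q}<\infty$.*

*Proof.* Taking $\sigma=1$ in (3) gives $\|h\|_{r,Q}\|h\|_{r',Q}\lesssim1$. Since $\langle v\rangle_Q\ge\frac14\langle v\rangle_T$, Koebe distortion gives $h\gtrsim1$ on $T$. As $v(T)\gtrsim v(Q)$, it follows that $\|h\|_{r',Q}\gtrsim1$. ∎

What remains is geometry. As in [GW, §2.3], we use the classical extension theorem for quasidiscs ([P, p. 94] and [AIM, Theorem 3.5.3]). If $\Omega$ is uniform, then $\psi$ extends to a quasisymmetric homeomorphism $\Psi$ of $\mathbb C$. Thus there is an increasing function $\eta$ such that both $\Phi=\Psi$ and $\Phi=\Psi^{-1}$ satisfy
$$|x-c|\le\lambda|y-c|\ \Longrightarrow\ |\Phi(x)-\Phi(c)|\le\eta(\lambda)\,|\Phi(y)-\Phi(c)| .$$
For a disc $B$ with centre $c$, let $\delta=\min_{y\in\partial B}|\Phi(y)-\Phi(c)|$. For $\lambda\ge1$ we obtain
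$$D(\Phi(c),\delta)\subset\Phi(B)\subset\Phi(\lambda B)\subset D(\Phi(c),\eta(\lambda)\delta). \tag{8}$$
In particular,
$$\big(\operatorname{diam}\Psi(\lambda B)\big)^2\le4\eta(\lambda)^2\,|\Psi(B)|. \tag{9}$$

**Lemma 5.** *Let $\Omega$ be uniform, and let $D$ denote a disc centred on $\partial\Omega$.*

1. *The weight $v$ is top-heavy.*
2. *Every $\psi(Q)$ lies in some $D$ with $|D|\lesssim|\psi(Q)|$.*
3. *Every $D\cap\Omega$ lies in some $\psi(Q)$ with $|\psi(Q)|\lesssim|D\cap\Omega|$.*

*Proof.* The top half $T$ contains a disc $B$ with $Q\subset\lambda B$, where $\lambda$ is absolute. By (9),
$$v(Q)=|\psi(Q)|\le(\operatorname{diam}\psi(Q))^2\lesssim|\psi(T)|=v(T).$$
This proves part 1. It also proves part 2, because the closure of $\psi(Q)$ meets $\partial\Omega$.

For part 3, let $D$ have centre $\Psi(\xi)$, where $\xi\in\mathbb T$. By (8) for $\Psi^{-1}$, there is $\delta>0$ with
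$$D(\xi,\delta)\subset\Psi^{-1}(D)\subset D(\xi,\eta(1)\delta).$$
Let $I$ be the arc centred at $\xi$ with $\ell(I)=\min(1,\eta(1)\delta)$. The set $\Psi^{-1}(D)\cap\mathbb D$ lies in $Q_I$ and contains a disc $B$ of radius $\frac12\min(1,\delta)$. Hence $Q_I\subset\lambda B$ with $\lambda\lesssim1$, and (9) gives $|\psi(Q_I)|\lesssim|\psi(B)|\le|D\cap\Omega|$. ∎

**End of the proof of Theorem 1.** Let $\Omega$ be uniform. By parts 2 and 3 of Lemma 5, each set in either family used in (1) lies in a set of the other family with comparable area. So $\mathcal W_p^{\rm box}=\mathcal W_p^{\rm disc}$, and (B)⇔(C).

Section 3 proved (A)⇒(B). Taking $\sigma=1$ gives (B)⇒(U). Finally, $v$ is top-heavy by Lemma 5, so Lemma 4 and (4) give (U)⇒(A). ∎

## 5. Complements

### 5.1. One exponent is enough

The necessity proof in [GW] uses (B) only at $p=2$. That form of the converse also follows, and any single exponent will do. We use Rubio de Francia's iteration [R].

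**Proposition 6.** *If $\Omega$ is uniform and* (B) *or* (C) *holds for one $p\in(p_0,p_0')$, then* (A) *holds.*

*Proof.* The two weight classes coincide. Fix $r$ with $\max(2,p)<r<m$. Then $\kappa=(r/p)'>(m/p)'=s$. Let $M$ be the uncentred Hardy–Littlewood maximal operator over discs, and $K$ its norm on $L^{\kappa/s}(\mathbb C)$. Given a nonzero $g\in L^\kappa(\Omega)$, extended by zero, define
$$\sigma^s=\sum_{j\ge0}(2K)^{-j}M^j(|g|^s).$$
Then $\sigma>0$, $|g|\le\sigma\in L^\kappa$, and $M(\sigma^s)\le2K\sigma^s$. By part 2 of Lemma 5, $\langle\sigma^s\rangle_{\psi(Q)}\lesssim\operatorname{ess\,inf}_{\psi(Q)}\sigma^s$, so $\sigma\in\mathcal W_p^{\rm box}$. The hypothesis and Hölder's inequality give
$$\int_\Omega|\Pi_\Omega f|^p|g|\le C_g\int_\Omega|f|^p\sigma\le C_g'\|f\|_{L^r(\Omega)}^p .$$
Apply the uniform boundedness principle to the functions $\min(|\Pi_\Omega f|^p,n)$, with $\|f\|_{L^r}\le1$ and $n\ge1$, viewed as functionals on $L^\kappa(\Omega)$. They are bounded in $L^{r/p}$, so $\Pi_\Omega$ is bounded on $L^r(\Omega)$.

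By Lemmas 5 and 4, $\sup_Q\|h\|_{r,Q}<\infty$ for all $r<m$ close enough to $m$. These norms increase with $r$, so (4) gives (A). ∎

### 5.2. The full-range converse on arbitrary domains

On non-uniform domains, [GW, Remark 4.4] obtains only a necessary condition in terms of a maximal function. In the full range, (A) itself is necessary.

**Proposition 7.** *If $p_0=1$, then* (A) *and* (B) *are equivalent on every bounded simply connected domain.*

*Proof.* Assume (B). By Lemma 4 and (4), it suffices to show that $v$ is top-heavy.

For an arc $I$ of length $\ell$, we move the $v$-mass of $Q_I\setminus T_I$ radially into $T_I$. Let $\phi_I=0$ off $T_I$, and for $\rho\xi\in T_I$ let
$$\phi_I(\rho\xi)=\int_{1-\ell/2}^1v(\tau\xi)\,\tau\,d\tau\Big/\int_{1-\ell}^{1-\ell/2}v(\tau\xi)\,\tau\,d\tau .$$
A box $Q_J$ that meets $T_I$ has $\ell(J)>\ell/2$. It therefore contains the whole part of $Q_I\setminus T_I$ lying over $I\cap J$. Integrating in polar coordinates, and using Koebe distortion for the second relation, we get
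$$\int_{Q_J}\phi_Iv\le v(Q_J)\ \text{ for all }J,\qquad\langle\phi_I\rangle_{T_I}\approx\frac{v(Q_I\setminus T_I)}{v(T_I)}. \tag{10}$$

Suppose $v$ is not top-heavy. Then the last ratio is unbounded. Since $v(\mathbb D)<\infty$, it is bounded over arcs longer than any fixed positive length. So we can choose arcs $I_n$ with ratio at least $4^n$ and $\ell(I_{n+1})\le\ell(I_n)/4$. Put
$$u=1+\sum_{n\ge1}2^{-n}\phi_{I_n}.$$
Then $u\ge1$, and $\|u\|_{1,Q}\le2$ for all $Q$ by (10). Hence $\sigma=u\circ\psi^{-1}\in\mathcal W_2^{\rm box}$. For $p=2$ the weight $W$ of Section 2 equals $u$, so (B) gives $u\in B_2$.

On $Q=Q_{I_n}$, however, (10) gives $\langle u\rangle_Q\gtrsim2^n$. Also $u=1$ on the layer $\{d_Q=2\}$, which meets no $T_{I_j}$, so $\langle u^{-1}\rangle_Q\gtrsim1$. This contradicts $u\in B_2$. ∎

### 5.3. The weak-type estimate

Lemma 3 also gives the endpoint result [GW, Theorem 4], with the same power of the characteristic of $\sigma$. For sharper weighted bounds see [CNSW], and for an unweighted bound under a weaker hypothesis see [GSSW].

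**Proposition 8.** *Suppose that for all boxes $Q$,*
$$\langle v\rangle_Q\le\alpha\inf_Qv,\qquad\langle\sigma\rangle_{\psi(Q)}\le\beta\operatorname*{ess\,inf}_{\psi(Q)}\sigma .$$
*Then $\|\Pi_\Omega\|_{L^1(\Omega,\sigma)\to L^{1,\infty}(\Omega,\sigma)}\le C\alpha^3\beta^3$, with $C$ absolute.*

*Proof.* Implicit constants in this proof are absolute. We use the standard kernel bound
$$|1-z\bar\zeta|^{-2}\lesssim\sum_Q|Q|^{-1}\chi_Q(z)\chi_Q(\zeta),$$
where $Q$ runs over the boxes of two fixed dyadic grids on $\mathbb T$ [PR, APR1]. Let $F=|f|\circ\psi$ and $F_Q=\|F\|_{1,Q}$. For $z,\zeta\in Q$ we have $|Q|\sqrt{v(z)v(\zeta)}\ge v(Q)/\alpha$. Therefore
$$|\Pi_\Omega f(\psi(z))|\le\int_{\mathbb D}\frac{F(\zeta)v(\zeta)\,dA(\zeta)}{\sqrt{v(z)v(\zeta)}\,|1-z\bar\zeta|^2}\lesssim\alpha\sum_QF_Q\chi_Q(z).$$
Now restrict $Q$ to one grid. Put $S=\sum_QF_Q\chi_Q$, $F^*=\sup_QF_Q\chi_Q$ and $w=(\sigma\circ\psi)v$. By homogeneity, it suffices to prove $w(\{S>1\})\lesssim\alpha^2\beta^3\int Fw$.

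The hypotheses give $v(Q)\le4\alpha v(T)$ and $w(Q)\le\beta v(Q)\operatorname{ess\,inf}_Q(\sigma\circ\psi)$. Thus $w$ is top-heavy with $N=4\alpha\beta$, and $F_Qw(Q)\le\beta\int_QFw$. Summing over the maximal boxes with $F_Q>\lambda$ yields
$$w(\{F^*>\lambda\})\le\frac\beta\lambda\int Fw. \tag{11}$$

Let $\varepsilon=1/(2N)$. As $Q$ runs over the boxes containing a given point, the depths $d_Q$ are distinct powers of $2$. So $\sum_Qd_Q^{-\varepsilon}\chi_Q\lesssim N$. On $\{F^*\le1\}$, the Cauchy–Schwarz inequality then gives
$$S^2\lesssim N\sum_{F_Q\le1}F_Q^2\,d_Q^\varepsilon\chi_Q .$$
By Lemma 3, top-heaviness, the disjointness of the top halves, and (11),
$$w(\{S>1,\ F^*\le1\})\lesssim N\sum_{F_Q\le1}F_Q^2\,w(Q)\le N^2\int\min(F^*,1)^2w\le2N^2\beta\int Fw .$$
Adding (11) with $\lambda=1$ completes the proof. ∎
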